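\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\ol}{\overline}

\title[Forcing monochromatic induced subgraphs, color by color]{Forcing monochromatic induced subgraphs,\\ one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Hajebi and Spirkl: if the edges of a complete graph are colored with $c$ colors, and no color contains the complete join of $H_1,\ldots,H_t$ as an induced subgraph, then the vertices can be covered by boundedly many sets, each of which is a singleton or excludes some $H_i$ in some color. As in their theorem, the colors may overlap, each color may have its own list, and the entries of a list may be classes of graphs. The proof is a self-contained induction on the colors. For graphs $H_i$ on at most $h$ vertices, it lowers the number of sets from triply exponential in $cht$ to less than $(ch)^{h^{2c}c(t-1)}$.
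\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, $\poi=\{1,2,\ldots\}$, and $[k]=\{1,\ldots,k\}$, with $[0]=\varnothing$. We write $\ol{G}$ for the complement of a graph $G$, and $G[X]$ for its subgraph induced on $X$. Copies are always induced, so $G$ is \textit{$H$-free} when none of its induced subgraphs is isomorphic to $H$.

The starting point is Ramsey's theorem, given here with a standard bound.

\begin{theorem}[Ramsey \cite{ramsey}]\label{thm:ramsey}
Let $c,t\in\poi$ with $c\geq 2$. A $c$-edge-colored complete graph without a monochromatic $K_t$ has fewer than $c^{c(t-1)}$ vertices.
\end{theorem}

The \textit{complete join} of $H_1,\ldots,H_t$ is obtained from disjoint copies of these graphs by adding all edges between different copies. Thus $K_t$ is the complete join of $t$ single vertices. Excluding joins of larger graphs does not bound the number of vertices, but for two colors, Chudnovsky, Scott, and Seymour showed that it gives a bounded cover by sets in which one of the joined graphs is excluded.

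\begin{theorem}[Chudnovsky, Scott, Seymour \cite{CSS}]\label{thm:CSS}
Let $H$ be the complete join of nonnull graphs $H_1,\ldots,H_t$, and let $H'$ be the complete join of nonnull graphs $H'_1,\ldots,H'_{t'}$. There is an $n\in\poi$ with the following property. Whenever $G$ is $H$-free and $\ol{G}$ is $H'$-free, $V(G)$ can be covered by $n$ sets $U$, for each of which $|U|=1$, or $G[U]$ is $H_i$-free for some $i$, or $\ol{G}[U]$ is $H'_i$-free for some $i$.
\end{theorem}

Hajebi and Spirkl \cite{HS} recently found a common extension of these two theorems, and we follow their terminology. A \textit{$c$-multicoloring of $E(K_V)$} consists of graphs $G_1,\ldots,G_c$ on a finite set $V$ such that every two distinct vertices are adjacent in at least one of them. A \textit{class} is a set of graphs in which isomorphic graphs are identified, and a graph is \textit{$\mca{H}$-free} if it contains no copy of a member of the class $\mca{H}$. Given a list $\mathscr{L}$ of classes, a graph is \textit{$\mathscr{L}$-complete} if it is the complete join of graphs chosen one from each entry of $\mathscr{L}$. Finally, given a multicoloring $(G_1,\ldots,G_c)$ and lists $\mathscr{L}_1,\ldots,\mathscr{L}_c$, let us call $U\subseteq V$ \textit{good} if $|U|=1$, or if $G_i[U]$ is $\mca{H}$-free for some $i\in[c]$ and some entry $\mca{H}$ of $\mathscr{L}_i$.

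\begin{theorem}[Hajebi, Spirkl {\cite[Theorem 1.4]{HS}}]\label{thm:HS}
Let $c,t\geq 2$ and $h\geq 1$ be integers. Suppose that each of the lists $\mathscr{L}_1,\ldots,\mathscr{L}_c$ has between $1$ and $t$ entries, and that each entry is a nonempty class of nonnull graphs with at most $h$ vertices. Suppose also that $(G_1,\ldots,G_c)$ is a $c$-multicoloring of $E(K_V)$ in which, for every $i\in[c]$, no induced subgraph of $G_i$ is $\mathscr{L}_i$-complete. Then $V$ is the union of $c^{\tau c(t-1)}-1$ good sets, where
$$\tau=2^{c^{3cht}-c^{3ct}}.$$
\end{theorem}

We give a simpler proof of this theorem, which also yields a smaller bound.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:HS}, $V$ is the union of $m^{c(t-1)}-1$ good sets, where $m=(ch)^{h^{2c}}$.
\end{theorem}

This implies Theorem~\ref{thm:HS}, because the empty set is good and $m\leq c^{\tau}$. Indeed, for $h=1$ we have $m=c=c^\tau$. For $h\geq 2$ we have $ch\leq c^h$ and $c^{3cht}-c^{3ct}\geq 2^{3cht-1}\geq 3ch$, so
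$$\log_c m\leq h^{2c+1}\leq 2^{3ch}\leq\tau.$$

Most of the work in \cite{HS} goes into finding many sets between which one color is robustly dense. There, $c^{cht}$ disjoint large sets are chosen, and each pair of them is shrunk until it is sparse in as many colors as possible. The pairs are treated in reverse co-lexicographic order, each with its own two recursively defined parameters, so that later steps do not spoil earlier ones. Ramsey's theorem then selects the color.

We avoid this construction by keeping track of sparsity alone. Suppose that every large set contains a large pair $(X,Y)$ that is sparse in the first $k-1$ colors. Sparsity survives any shrinking of $X$, so by repeatedly looking inside $X$ we get $h+1$ sets that are pairwise sparse in these colors. A greedy embedding in color $k$ along these sets must get stuck, and where it does, we find a pair that is sparse in the first $k$ colors. But no large pair is sparse in all $c$ colors. The argument does not use Ramsey's theorem, and the sets need not be disjoint. It also involves only one class for each color; the lists enter in a final paragraph.

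Several of the ingredients are known. The greedy embedding is due to Erd\H{o}s and Hajnal \cite{EH}. Nguyen \cite[Lemma 2.4]{nguyen} formulated it for subadditive set functions and observed that this reproves Theorem~\ref{thm:CSS}, and Hajebi and Spirkl \cite{HS} apply it, as we do, with size measured by a covering number. Our version, Lemma~\ref{lem:one}, takes from \cite[proof of 2.1]{CSS} both the idea of embedding a graph with one extra vertex and the treatment of nonedges. Iterating sparse pairs is also standard (see \cite{EH,GRR}). When size means cardinality, a related way to make all colors but one sparse comes from R\"odl's theorem \cite{rodl}; see \cite[Section 5]{pp1}. What we add is the induction on colors in Lemma~\ref{lem:many}, and the reduction to Lemma~\ref{lem:cover}, a covering statement valid for all multicolorings. For the case $c=t=2$ considered in \cite[2.1]{CSS}, the bound $2(h+1)^h$ given there is better than ours.

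\subsection{An application}
Hajebi and Spirkl \cite[Theorem 1.5]{HS} deduce from Theorem~\ref{thm:HS} that, for $b,c\geq 2$, every family of nonempty sets of fewer than $c$ vertices in a $K_{b,b}$-free graph has either $d$ disjoint members with no edges between them, or a hitting set inducing a subgraph of independence number at most $bcn$. Here $n$ is the number of good sets in Theorem~\ref{thm:HS} for $h=b$ and
$$t=2^{2^{2c^2+1}c^2(2b+d-1)}.$$
Their deduction uses only the statement of that theorem. Hence Theorem~\ref{thm:main} allows one to take $n=(bc)^{b^{2c}c(t-1)}-1$, which is singly rather than triply exponential in $t$.

\section{The main proof}

For the three lemmas below, fix integers $c\geq 2$ and $h\geq 1$, a $c$-multicoloring $(G_1,\ldots,G_c)$ of $E(K_V)$, and nonempty classes $\mca{H}_1,\ldots,\mca{H}_c$ of nonnull graphs with at most $h$ vertices. No induced subgraph is assumed to be excluded. We use the following definitions.

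\begin{itemize}
\item For $x\in V$ and $k\in[c]$, let $N_k(x)$ and $\ol{N}_k(x)$ be the sets of neighbors of $x$ in $G_k$ and in $\ol{G_k}$, respectively. Neither contains $x$.
\smallskip

\item A set $B\subseteq V$ is \textit{basic} if one of the following holds:
\begin{enumerate}
\item[(a)] $|B|=1$;
\item[(b)] $G_k[B]$ is $\mca{H}_k$-free for some $k\in[c]$; or
\item[(c)] $B\subseteq\bigcap_{z\in Z}N_k(z)$ for some $k\in[c]$ and $Z\subseteq V$ with $G_k[Z]\in\mca{H}_k$.
\end{enumerate}
\smallskip

\item For $X\subseteq V$, let $\nu(X)$ be the least number of basic sets needed to cover $X$. The function $\nu$ is monotone and subadditive, and $\nu(X)\leq|X|$.
\smallskip

\item For $q\in\poi$, an ordered pair $(X,Y)$ of subsets of $V$, not necessarily disjoint, is \textit{$q$-sparse in color $k$} if $\nu(N_k(x)\cap Y)\leq\nu(Y)/q$ for all $x\in X$.
\end{itemize}

We begin with the greedy embedding, which produces a pair that is sparse in one prescribed color.

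\begin{lemma}\label{lem:one}
Let $k\in[c]$, let $q\geq 2h$ and $r\geq 2$ be integers, and let $S_1,\ldots,S_{h+1}\subseteq V$ satisfy $\nu(S_j)\geq q^hr$ for all $j$. Then there are indices $i<j$ and sets $X\subseteq S_i$ and $Y\subseteq S_j$ such that $\nu(X)\geq r$, $\nu(Y)\geq q^{1-h}\nu(S_j)$, and $(X,Y)$ is $q$-sparse in color $k$.
\end{lemma}

\begin{proof}
Assume that there is no such pair. Take a graph in $\mca{H}_k$, with vertices $v_1,\ldots,v_p$ where $p\leq h$, and add a vertex $v_{p+1}$ adjacent to all of them. For $1\leq i<j\leq p+1$ and $x\in V$, put $A_{ij}(x)=N_k(x)$ if $v_iv_j$ is an edge, and $A_{ij}(x)=\ol{N}_k(x)$ otherwise.

Start with $T_j=S_j$ for $j\in[p+1]$. In step $i$, for $i=1,\ldots,p$, we choose $x_i\in T_i$ with
$$\nu(A_{ij}(x_i)\cap T_j)\geq\nu(T_j)/q\quad\text{for all }j>i,$$
and replace $T_j$ by $A_{ij}(x_i)\cap T_j$ for all $j>i$. Let us check that this choice is possible. At the start of step $i$, every $j\geq i$ satisfies
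\begin{equation}\label{eq:large}
\nu(T_j)\geq q^{1-i}\nu(S_j)\geq q^{1-h}\nu(S_j)\geq qr.
\end{equation}
For $j>i$, let $X_j$ be the set of all $x\in T_i$ with $\nu(A_{ij}(x)\cap T_j)<\nu(T_j)/q$. We claim that
\begin{equation}\label{eq:bad}
\nu(X_j)<r.
\end{equation}
If $v_iv_j$ is an edge, then $(X_j,T_j)$ is $q$-sparse in color $k$, so \eqref{eq:bad} follows from \eqref{eq:large} and our assumption. If $v_iv_j$ is not an edge, it is enough to show that $G_k[X_j]$ is $\mca{H}_k$-free, since then $\nu(X_j)\leq 1$. So suppose that $G_k[Z]\in\mca{H}_k$ for some $Z\subseteq X_j$. Then $T_j$ is covered by $Z$, the basic set $\bigcap_{z\in Z}N_k(z)$, and the sets $\ol{N}_k(z)\cap T_j$ for $z\in Z$. Hence
$$\nu(T_j)<h+1+h\,\nu(T_j)/q\leq 2h+\nu(T_j)/2.$$
This gives $\nu(T_j)<4h\leq qr$, contrary to \eqref{eq:large}. Thus \eqref{eq:bad} holds.

By \eqref{eq:large} and \eqref{eq:bad}, we have $\nu(\bigcup_{j>i}X_j)<hr<\nu(T_i)$. So some vertex of $T_i$ lies in no $X_j$, and it can serve as $x_i$.

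After step $p$, the vertices $x_1,\ldots,x_p$ are distinct and induce a member of $\mca{H}_k$ in $G_k$, and $T_{p+1}\subseteq N_k(x_1)\cap\cdots\cap N_k(x_p)$. So $T_{p+1}$ is basic. But $\nu(T_{p+1})\geq q^{-p}\nu(S_{p+1})\geq r\geq 2$, a contradiction.
\end{proof}

The next lemma adds the colors one at a time.

\begin{lemma}\label{lem:many}
Assume that $h\geq 2$. Let $k\in\{0,\ldots,c\}$, let $d_k=h^{2k}-1$, and let $q\geq 2h$ and $r\geq 2$ be integers. Then every $W\subseteq V$ with $\nu(W)\geq q^{d_k}r$ has subsets $X,Y$ with $\nu(X),\nu(Y)\geq r$ such that $(X,Y)$ is $q$-sparse in every color in $[k]$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $q$, $r$ and $W$ simultaneously. For $k=0$, take $X=Y=W$. For $k\geq 1$, put $Q=q^h$ and $D=Q^{d_{k-1}}$. Since $d_k\geq h^2d_{k-1}+h$, we have $\nu(W)\geq D^hQr$.

Let $W_{h+1}=W$. For $j=h+1,h,\ldots,2$ in turn, given $W_j$ with $\nu(W_j)\geq D^{j-1}Qr$, apply the inductive hypothesis to $W_j$, with $Q$ and $D^{j-2}Qr$ in place of $q$ and $r$. This gives $W_{j-1},S_j\subseteq W_j$ with
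$$\nu(W_{j-1}),\nu(S_j)\geq D^{j-2}Qr$$
such that $(W_{j-1},S_j)$ is $Q$-sparse in every color in $[k-1]$. Finally, let $S_1=W_1$.

Now $\nu(S_j)\geq q^hr$ for all $j\in[h+1]$. By Lemma~\ref{lem:one}, there are $i<j$, $X\subseteq S_i$ and $Y\subseteq S_j$ with $\nu(X)\geq r$ and $\nu(Y)\geq q^{1-h}\nu(S_j)\geq r$ such that $(X,Y)$ is $q$-sparse in color $k$. Moreover, $X\subseteq W_i\subseteq W_{j-1}$, so for all $x\in X$ and $\ell\in[k-1]$,
$$\nu(N_\ell(x)\cap Y)\leq\nu(N_\ell(x)\cap S_j)\leq q^{-h}\nu(S_j)\leq\nu(Y)/q.$$
Thus $(X,Y)$ is $q$-sparse in the earlier colors too.
\end{proof}

Taking $k=c$ bounds $\nu(V)$. (The spare vertex in the statement is there only to give the stated bound when $h=1$.)

\begin{lemma}\label{lem:cover}
All but at most one vertex of $V$ can be covered by at most $m=(ch)^{h^{2c}}$ basic sets.
\end{lemma}

\begin{proof}
We may assume that $V\neq\varnothing$. Since every edge has a color,
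\begin{equation}\label{eq:all}
V=\{x\}\cup N_1(x)\cup\cdots\cup N_c(x)\quad\text{for all }x\in V.
\end{equation}
If $h=1$, then $m=c$ and $\mca{H}_k=\{K_1\}$ for all $k$, so each $N_k(x)$ is basic and we are done. Let $h\geq 2$, and suppose that $\nu(V)\geq m$. Lemma~\ref{lem:many}, with $k=c$ and $q=r=ch$, gives a pair $(X,Y)$ that is $ch$-sparse in every color and has $\nu(X),\nu(Y)\geq ch\geq 4$. Applying \eqref{eq:all} to a vertex of $X$, we get
$$\nu(Y)\leq 1+c\cdot\frac{\nu(Y)}{ch}\leq 1+\frac{\nu(Y)}{2}.$$
So $\nu(Y)\leq 2$, a contradiction.
\end{proof}

It remains to bring in the lists.

\begin{mainagain}
Under the hypotheses of Theorem~\ref{thm:HS}, $V$ is the union of $m^{c(t-1)}-1$ good sets, where $m=(ch)^{h^{2c}}$.
\end{mainagain}

\begin{proof}
Fix $c$ and $h$, and note that $m\geq 2$. We show by induction on $s\geq 1$ that if the lists have total length at most $c+s$, then $V$ is the union of at most $m^s-1$ good sets. The theorem follows by taking $s=c(t-1)$ and adding empty sets if necessary.

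If some list has only one entry, then $V$ itself is good. Otherwise $s\geq c\geq 2$. Let $\mca{H}_k$ be the first entry of $\mathscr{L}_k$ for each $k\in[c]$, and consider a set $B$ that is basic with respect to $\mca{H}_1,\ldots,\mca{H}_c$. If $B$ satisfies (a) or (b), then it is good. If $B$ satisfies (c) with $k$ and $Z$, let $\mathscr{L}'_k$ be $\mathscr{L}_k$ without its first entry. Then $G_k[B]$ has no $\mathscr{L}'_k$-complete induced subgraph, because adding $Z$ to one would give an $\mathscr{L}_k$-complete induced subgraph of $G_k$. So the inductive hypothesis applies to $(G_1[B],\ldots,G_c[B])$ with $\mathscr{L}'_k$ in place of $\mathscr{L}_k$, and the sets it provides are also good for the original lists. In all cases, $B$ is the union of at most $m^{s-1}-1$ good sets. By Lemma~\ref{lem:cover}, $V$ is therefore the union of at most
$$1+m(m^{s-1}-1)\leq m^s-1$$
good sets.
\end{proof}

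\begin{thebibliography}{9}

\bibitem{CSS}
M.~Chudnovsky, A.~Scott, and P.~Seymour.
Excluding pairs of graphs.
\emph{J. Combin. Theory Ser. B}, 106:15--29, 2014. arXiv:1302.0812.

\bibitem{pp1}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Pure pairs. I. Trees and linear anticomplete pairs.
\emph{Adv. Math.}, 375:107396, 2020. arXiv:1809.00919.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
Ramsey-type theorems.
\emph{Discrete Appl. Math.}, 25:37--52, 1989.

\bibitem{GRR}
R.~L. Graham, V.~R\"odl, and A.~Ruci\'nski.
On graphs with linear Ramsey numbers.
\emph{J. Graph Theory}, 35:176--192, 2000.

\bibitem{HS}
S.~Hajebi and S.~Spirkl.
Forcing monochromatic induced subgraphs.
arXiv:2606.24695, 2026.

\bibitem{nguyen}
T.~H. Nguyen.
On polynomially high-chromatic pure pairs.
arXiv:2504.21127, 2025.

\bibitem{ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

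\bibitem{rodl}
V.~R\"odl.
On universality of graphs with uniformly distributed edges.
\emph{Discrete Math.}, 59:125--134, 1986.

\end{thebibliography}

\end{document}
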